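\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{A criterion for the linear growth of Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_N(\alpha)=\prod_{r=1}^N2|\sin\pi r\alpha|$. Aistleitner, Technau and Zafeiropoulos asked for which irrationals $P_N(\alpha)$ grows at most linearly, or equivalently stays away from zero. We give a necessary and sufficient condition for all irrationals: the convergence of a series whose terms are computed recursively from the continued fraction. We also show that no criterion in terms of forbidden blocks of partial quotients exists. As applications, we prove linear growth whenever $a_{n+1}\le\min(5,a_n+2)$ for all large $n$, and we settle the two-periodic case: $[0;a,b,a,b,\dots]$ has linear growth if and only if $\max(a,b)\le5$ and $|a-b|\le2$. We also complete the answer to a question of Shallit.
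\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Definition and overview}
For an irrational $\alpha=[a_0;a_1,a_2,\dots]$ we consider the Sudler products
\[
P_N(\alpha)=\prod_{r=1}^N2|\sin\pi r\alpha|,\qquad P_0(\alpha)=1,
\]
and the set
\[
\cS=\Big\{\alpha\notin\mathbb Q:\ \liminf_{N\to\infty}P_N(\alpha)>0\Big\}.
\]
Erd\H os and Szekeres \cite{ES} showed that $\cS$ is a null set and asked whether it is empty. Lubinsky \cite{Lu} proved that its elements have bounded partial quotients. Verschueren \cite{Ve} and Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} found that it contains the golden ratio.

The set $\cS$ also governs the large values of $P_N$. With $q_k$ the convergent denominators, Aistleitner and Borda \cite{AB} proved that
\[
\log\max_{N<q_k}P_N(\alpha)+\log\min_{N<q_k}P_N(\alpha)=\log q_k+O\Big(\frac{\log(1+\max_{j\le k}a_j)}{a_{k+1}}\Big).
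\]
Use this for all $k$ if the partial quotients are bounded, and for those $k$ for which $a_{k+1}$ is a record otherwise. This gives
\[
\alpha\in\cS\quad\Longleftrightarrow\quad\limsup_{N\to\infty}\frac{P_N(\alpha)}N<\infty .
\]
Every statement about $\cS$ below is therefore also a statement about linear growth. Our starting point is the following result.

\begin{thma}[Aistleitner, Technau, Zafeiropoulos \cite{ATZ}]\label{thA}
The number $[0;b,b,b,\dots]$ lies in $\cS$ if and only if $b\le5$.
\end{thma}

The paper \cite{ATZ} closes with two problems: to characterise $\cS$ (Question~1), and, as a first step, to find its two-periodic elements (Question~2). Grepstad, Neum\"uller and Zafeiropoulos \cite{GNZ} excluded the quadratic irrationals whose period has an entry $\ge23$. The strongest general results known to us are the following.

\begin{thma}[Hauke \cite{Ha}; Gayfulin, Hauke \cite{GH}]\label{thB}
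If $\limsup a_n\ge7$, then $\alpha\notin\cS$. If $\limsup a_n\le3$, then $\alpha\in\cS$. Membership in $\cS$ is not affected by deleting finitely many initial partial quotients.
\end{thma}

The proof of the second assertion is a computer-assisted study of $3^9$ functions. When $\limsup a_n\in\{4,5,6\}$ both behaviours occur, and \cite{ATZ,Ha} provide finitely many equivalence classes of such numbers in $\cS$. In this paper we answer both questions of \cite{ATZ}.

\subsection{Main results, Part 1: Arbitrary irrationals}
We use the nearest-integer continued fraction. Define $\alpha_k\in(0,\frac12)$, signs $\ve_k=\pm1$ and integers $m_k\geq2$ by
\[
\alpha\equiv\ve_0\alpha_0\pmod1,\qquad \frac1{\alpha_k}=m_k+\ve_{k+1}\alpha_{k+1}\quad(k\ge0).
\]
For $0<\omega<\frac12$ and $-1<u<1/\omega$ put
\begin{equation}\label{defL}
\begin{split}
L_\omega(u)&=u\log(2\pi\omega)+\log\Gamma(1+u)+R_\omega(u),\\
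R_\omega(u)&=-\int_0^\infty\Big(\frac{\sinh((u+\frac12)t)}{\sinh(t/2)}-2u-1\Big)\frac{dt}{t(e^{t/\omega}-1)} .
\end{split}
\end{equation}
This function interpolates $N\mapsto\log P_N(\omega)$. Let $\Lambda_\omega$ equal $L_\omega$ on $[-0.3,1/\omega)$, and let it equal the quadratic Taylor polynomial of $L_\omega$ at $-0.3$ on $(-\infty,-0.3]$. The purpose of this modification is to remove the singularity at $-1$.

We now define numbers $\theta_0,\theta_1,\dots$, which we call the \emph{thresholds} of $\alpha$. Start with $U_{-1}=0$. Given the function $U_{k-1}$, put
\begin{equation}\label{rec1}
W_k(u)=\Lambda_{\alpha_k}(u)+U_{k-1}(-\ve_k\alpha_ku),
\end{equation}
let $\theta_k$ be the solution of
\begin{equation}\label{rec2}
W_k(\theta)=W_k(\theta-1),\qquad 0<\theta<\frac1{2\alpha_k},
\end{equation}
and let $U_k$ be the $1$-periodic function that agrees with $W_k$ on $(\theta_k-1,\theta_k]$. No minimisation is involved here. Once $\theta_0,\dots,\theta_{k-1}$ are known, $W_k(u)$ is a sum of $k+1$ explicit terms.

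\begin{thm}[Criterion for linear growth]\label{th1}
For every irrational $\alpha$ and every $k\geq 0$, equation \eqref{rec2} has exactly one solution, and
\[
\alpha\in\cS\quad\Longleftrightarrow\quad\sum_{k=0}^\infty(\theta_k-1)_+<\infty,
\]
where $x_+=\max(x,0)$. More precisely, let
\[
Q_n=\Big\lfloor\frac1{\alpha_0}\Big\lfloor\frac1{\alpha_1}\cdots\Big\lfloor\frac1{\alpha_n}\Big\rfloor\cdots\Big\rfloor\Big\rfloor\ \ge\ 2^{n+1}.
\]
The minimum of $P_N(\alpha)$ over $0\le N<Q_n$ is attained at the integer $N_0$ given by
\begin{equation}\label{floor}
N_{n+1}=0,\qquad N_k=\Big\lfloor\frac{N_{k+1}}{\alpha_k}+\theta_k\Big\rfloor\quad(k=n,\dots,0),
\end{equation}
and it satisfies
\begin{equation}\label{twosided}
\frac1{300}\sum_{k=0}^n(\theta_k-1)_+\ \le\ -\log\min_{0\le N<Q_n}P_N(\alpha)\ \le\ 2\sum_{k=0}^n(\theta_k-1)_+ .
\end{equation}
\end{thm}

One might hope to replace the series by a list of blocks of partial quotients that may occur only finitely often, as in Theorem \ref{thB}. This is impossible, even with an infinite list.

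\begin{thm}[No criterion by blocks]\label{th2}
There are $\alpha\in\cS$ and an irrational $\alpha'\notin\cS$, both with partial quotients at most $5$, such that exactly the same finite blocks occur infinitely often in their continued fraction expansions.
\end{thm}

Let us explain the mechanism behind Theorem \ref{th1}. An exact reciprocity formula writes $\log P_N(\alpha)$ as $\sum_kL_{\alpha_k}(u_k)$, where $u_{k+1}$ determines $u_k$ modulo $1$. Minimising over $N$ thus means choosing one integer at each level, and $U_k$ records the best total contribution of the levels $0,\dots,k$. An upper bound for the second derivative survives taking minima, and it is multiplied by $\alpha_k^2<\frac14$ in \eqref{rec1}. So all the $U_k$ obey one such bound. It is strong enough to force the best $u_k$ into a single interval of length one.

\subsection{Main results, Part 2: Explicit families}
The thresholds can be estimated directly for large classes of numbers. The next theorem contains the positive parts of both Theorem \ref{thA} and Theorem \ref{thB}.

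\begin{thm}\label{th3}
If $a_{n+1}\le\min(5,a_n+2)$ for all sufficiently large $n$, then $\alpha\in\cS$. If this holds for all $n\ge1$ and $a_1\le5$, then $P_N(\alpha)\ge1$ for all $N$.
\end{thm}

Among partial quotients up to $5$, this condition forbids only the pairs $(1,4)$, $(1,5)$ and $(2,5)$. None of them can be admitted, as the answer to Question~2 of \cite{ATZ} shows.

\begin{thm}[The two-periodic case]\label{th4}
Let $\alpha=[0;a,b,a,b,\dots]$.
\begin{itemize}
\item[(i)] If $\max(a,b)\le5$ and $|a-b|\le2$, then $\liminf P_N(\alpha)>0$ and $\limsup P_N(\alpha)/N<\infty$.
\item[(ii)] In all other cases, $\liminf P_N(\alpha)=0$ and $\limsup P_N(\alpha)/N=\infty$.
\end{itemize}
\end{thm}

Apart from the cases covered by Theorems \ref{thA} and \ref{thB}, individual periodic examples were treated in \cite{Ha}. The outcome for $a=1$, $b\ge4$ and for $a=2$, $b\ge5$ was suggested by plots in \cite{GNZ}. Theorems \ref{th3} and \ref{th4} immediately give the following.

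\begin{cor}
Let $A$ be a set of positive integers. All irrationals with partial quotients in $A$ belong to $\cS$ if and only if $A$ is contained in one of $\{1,2,3\}$, $\{2,3,4\}$, $\{3,4,5\}$.
\end{cor}

Shallit asked which of the transcendental numbers $\tau_g=\sum_{k\ge0}g^{-(2^k-1)}$, for integers $g\ge2$, belong to $\cS$. The cases $g\in\{4,5,6\}$ were left open in \cite{GH}.

\begin{cor}\label{corS}
We have $\tau_g\in\cS$ if and only if $g\le5$.
\end{cor}

\begin{rmk}
The function $e^{L_\omega}$ is a quotient of double sine functions, and Lemma \ref{lem1} rests on their classical functional equations \cite{KK}. A reciprocity formula of this kind at rational parameters is due to Bettin and Drappeau \cite{BD}. For large partial quotients, the extremal indices were located approximately in \cite{AB2}. The $U_k$ are non-stationary versions of the sub-actions of ergodic optimisation, and \eqref{rec2} is analogous to Bousch's Sturmian condition \cite{Bo}; see \cite{FSS} for lacunary sine products and \cite{Gao} for the use of one-sided regularity. The covering argument in Lemma \ref{lem5} is in the spirit of Hall \cite{Hall}.
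\end{rmk}

\section{Proofs of the theorems for arbitrary irrationals}

Throughout, $f(x)=\log|2\sin\pi x|$, $\psi=\Gamma'/\Gamma$, and $\gamma$ is Euler's constant. Note that $f$ is concave on $(0,1)$ and that $f(1/6)=f(5/6)=0$. For $0<\omega<\frac12$ we write
\[
\lambda=\log(2\pi\omega),\qquad\mu=\frac{\pi^2\omega^2}{36},\qquad B=1.8\,\omega(1-\omega)\le0.45 .
\]
We omit the subscript $\omega$ when it is clear, and replace it by $k$ when $\omega=\alpha_k$. The numerical estimates below require only values of elementary functions and of $\log\Gamma$, $\psi$, $\psi'$.

\begin{lemma}\label{lem1}
We have $L(0)=0$, $L'''<0$, and
\begin{equation}\label{shift}
L(u)-L(u-1)=f(\omega u)\qquad(0<u<1/\omega).
\end{equation}
If $\omega$ is irrational and $N,M\ge0$ are integers with $-1<N-M/\omega<1/\omega$, then
\begin{equation}\label{recip}
\log P_N(\omega)=L(N-M/\omega)+\log P_M(1/\omega).
\end{equation}
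\end{lemma}

\begin{proof}
Let $A=1/\omega$. By Stirling's formula,
\[
\Pi(u)=(2\pi\omega)^u\,\Gamma(1+u)\prod_{m\ge1}\frac{\Gamma(mA+1+u)}{\Gamma(mA-u)(mA)^{2u+1}}
\]
defines a meromorphic function, and $\Pi(0)=1$. Integrate Gauss's formula
\[
\psi(z)-\log(mA)=\int_0^\infty\Big(\frac{e^{-mAt}}t-\frac{e^{-zt}}{1-e^{-t}}\Big)dt
\]
from $z=mA-u$ to $z=mA+1+u$ and sum over $m$. This gives $\Pi=e^L$ on $(-1,A)$. Hence $L'''$ is a sum of values of $\psi''$ at positive points, and so is negative.

Euler's product for the sine gives $\Pi(u)/\Pi(u-1)=2\sin\pi\omega u$. This proves \eqref{shift} and shows that $|\Pi(N)|=P_N(\omega)$. Telescoping and Stirling's formula give
\[
\frac{\Pi(u+A)}{\Pi(u)}=(2\pi\omega)^A\lim_{n\to\infty}\frac{\Gamma(nA+A+1+u)\Gamma(nA-u)}{\Gamma(1+u)\Gamma(-u)(n!A^n)^{2A}}=\frac{2\pi}{\Gamma(1+u)\Gamma(-u)}=-2\sin\pi u.
\]
Applying this at $u=N-mA$ for $1\le m\le M$ proves \eqref{recip}.
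\end{proof}

\begin{lemma}\label{lem2}
The function $R$ is concave on $[-\frac12,1/\omega)$ and vanishes at $-\frac12$ and $0$. Moreover,
\begin{equation}\label{approx}
L(u)=\lambda u+\log\Gamma(1+u)-\mu\,u(u+1)(2u+1)+E(u),
\end{equation}
where $|E''|\le\omega^4/9$ on $(-1,0]$, and $|E'(u)|\le\omega^4/20$ and $|E(u)|\le\omega^4|u|/20$ on $(-1,\frac15]$.
\end{lemma}

\begin{proof}
Let $w=u+\frac12$ and $h(w)=\sinh(wt)/\sinh(t/2)-2w$. This function is odd, is convex for $w\ge0$, and vanishes at $0$ and $\frac12$. The first assertion follows.

On $[0,\frac12]$ we have $h\le0$ and $h''=t^2(h+2w)\le2wt^2$. Therefore $h\ge p$ there, where $p(w)=t^2w(w^2-\frac14)/3$. For $|w|\le\frac12$ we obtain
\[
|h''-p''|=t^2|h|\le t^2|p|\le t^4/(36\sqrt3).
\]
Now use $\int_0^\infty t^j(e^{t/\omega}-1)^{-1}dt=j!\,\zeta(j+1)\omega^{j+1}$. The contribution of $p$ to \eqref{defL} is the cubic term in \eqref{approx}, and $|E''|\le\zeta(4)\omega^4/(6\sqrt3)<\omega^4/9$ on $[-1,0]$. Since $E$ vanishes at $-1$, $-\frac12$ and $0$, we get $|E'|\le\omega^4/36$ there. For $0<u\le\frac15$, equation \eqref{shift} gives
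\[
E(u)-E(u-1)=-\sum_{j\ge2}\zeta(2j)(\omega u)^{2j}/j .
\]
The derivative of the right side has modulus at most $2.2\,\omega^4u^3<0.018\,\omega^4$. This proves the remaining bounds.
\end{proof}

We shall use the values $\log\Gamma(0.7)\approx0.26087$, $\psi(0.7)\approx-1.22002$ and $\psi'(0.7)\approx2.83405$. As $L'''<0$, the function $\Lambda''$ is non-increasing, and $\Lambda\le L$ on $(-1,1/\omega)$. Lemma \ref{lem2} gives $L''(0)>0$ and $2.6\le L''(-0.3)\le2.835-0.63\,\omega^2$. Consequently
\begin{equation}\label{curv}
\Lambda''+3.6\,\omega^2\le3.6 .
\end{equation}
Put
\[
F(u)=\Lambda(u)-\Lambda(u-1)\qquad(u<1/\omega).
\]
Then $F$ is concave, and $F(u)\ge f(\omega u)$ for $u>0$, with equality for $u\ge0.7$.

\begin{lemma}\label{lem3}
{\rm(i)} There is $u^*\in(0,0.29/\omega]$ with $F(u^*)>B$ and $0.99\,F'(u^*)\ge2B$.

{\rm(ii)} We have $F(1/6)\le\lambda-1.375$ and $2\le F'(1/6)\le2.42$.
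\end{lemma}

\begin{proof}
(i) Take $u^*=x^*/\omega$, with $x^*$ as follows.
\[
\begin{array}{c|cccc}
\omega&(0,0.15]&(0.15,\frac14]&(\frac14,\frac13]&(\frac13,\frac12)\\ \hline
x^*&0.22&0.25&0.27&0.29\\
f(x^*)>&0.242&0.346&0.405&0.457\\
f'(x^*)>&3.797&3.141&2.769&2.436
\end{array}
\]
In each column $f(x^*)>B$ and $0.99f'(x^*)\ge3.6(1-\omega)$. This proves (i) when $u^*\ge0.7$. Otherwise $\omega>0.41$ and $u^*\ge0.58$, and Lemma \ref{lem2} gives
\begin{align*}
\omega f'(0.29)-F'(u^*)&\le\int_{-0.42}^{-0.3}\big(L''(v)-L''(-0.3)\big)\,dv\\
&\le\psi(0.7)-\psi(0.58)-0.12\,\psi'(0.7)+0.008<0.064 .
\end{align*}
Since $\omega f'(0.29)-2B>0.127$ for $\omega>0.41$, we get $F'(u^*)>2B+0.06$, which suffices.

(ii) Put $s=8/15$, so that $-\frac56=-0.3-s$. By Lemma \ref{lem2}, with an error of at most $0.0042$, the value $F(1/6)$ equals
\[
\lambda+\log\Gamma(\tfrac76)-\log\Gamma(0.7)+s\psi(0.7)-\tfrac{s^2}2\psi'(0.7)+\mu(2s^3-\tfrac16)\ \le\ \lambda-1.3896+0.137\mu .
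\]
With an error of at most $0.01$, the value $F'(1/6)$ equals
\[
\psi(\tfrac76)-\psi(0.7)+s\psi'(0.7)-\mu(2+6s^2)\approx2.3994-3.7067\mu .
\]
Both claims follow, because $0<\mu<0.0686$.
\end{proof}

Let $\mathcal C$ be the class of continuous $1$-periodic functions $U$ for which $U(x)-1.8x^2$ is concave. For $U\in\mathcal C$ and $0\le d\le1$ we have
\begin{equation}\label{chord}
U((1-d)y+dy')\ge(1-d)U(y)+dU(y')-1.8\,d(1-d)(y-y')^2 .
\end{equation}
Taking $y'=y\pm1$ gives the first of the two estimates
\begin{equation}\label{osc}
|U(y+d)-U(y)|\le1.8\,d(1-d),\qquad|U'(y+d)-U'(y)|\le3.6\max(d,1-d).
\end{equation}
The second holds almost everywhere, because $U'$ is periodic and $U'(x)-3.6x$ is non-increasing. In particular $U$ is $1.8$-Lipschitz, and its oscillation is at most $0.45$.

We write
\[
V_k(x)=U_{k-1}(-\ve_kx),\qquad G_k(u)=W_k(u)-W_k(u-1),\qquad d_k=U_{k-1}(0)-U_k(0).
\]

\begin{prop}\label{prop1}
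For every $k\ge0$, equation \eqref{rec2} has a unique solution $\theta_k$, and the following hold.
\begin{itemize}
\item[(i)] $|G_k-F_k|\le B_k$ and $\theta_k<0.29/\alpha_k$. The function $G_k$ is negative on $(-\infty,\theta_k)$ and positive on $(\theta_k,0.7/\alpha_k]$.
\item[(ii)] $\theta_k>\alpha_{k+1}/3$, and $\theta_k>1/6$ if $\alpha_k\le0.4$.
\item[(iii)] $U_k\in\mathcal C$, and $U_k(u)\le W_k(u)$ for all $u\le1/\alpha_k-1$.
\item[(iv)] $d_k=-\sum_{1\le j\le\theta_k}G_k(j)$, and $\frac1{300}(\theta_k-1)_+\le d_k\le2(\theta_k-1)_+$.
\end{itemize}
\end{prop}

\begin{proof}
By induction we may assume that $V_k\in\mathcal C$. Write $\omega=\alpha_k$ and drop the index $k$. Since $G(u)=F(u)+V(\omega u)-V(\omega u-\omega)$, \eqref{osc} gives
\[
|G-F|\le B,\qquad|G'-F'|\le2B\quad\text{a.e.}
\]
By Lemma \ref{lem3}(i) and the concavity of $F$,
\begin{equation}\label{Gprime}
0.02B\le0.01F'\le G'\le2F'\qquad\text{a.e.\ on }(-\infty,u^*].
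\end{equation}
Also $F(0.7/\omega)=f(0.7)>0.48$. Hence $F>B$, and so $G>0$, on $[u^*,0.7/\omega]$. It follows that $G$ has exactly one zero $\theta$ in $(-\infty,0.7/\omega]$, and that (i) holds.

If $\omega\le0.4$, then $\lambda<0.922$. Lemma \ref{lem3}(ii) gives $F(1/6)<-0.45$, and so $\theta>1/6>\alpha_{k+1}/3$. If $\omega>0.4$, then $u=\alpha_{k+1}/3=(1/\omega-2)/3$ is less than $1/6$, and
\[
\lambda\le0.922+(2.5\,\omega-1)=0.922+3\omega(\tfrac16-u).
\]
Thus $F(u)\le\lambda-1.375-2(\frac16-u)<-0.45$, and $\theta>u$. This proves (ii). In particular $\theta>0$, so $\theta$ is the unique solution of \eqref{rec2}.

By \eqref{curv}, $W(u)-1.8u^2$ is concave. Near $\theta$ we have $U(u)=\min(W(u),W(u-1))$ by (i). So $U(u)-1.8u^2$ is locally concave everywhere, and $U\in\mathcal C$. Part (i) also gives $U\le W$ on $(-\infty,0.7/\omega]$.

To finish (iii), suppose that $x=\omega u$ lies in $(0.7,1-\omega]$. Then $\omega<0.3$. Choose $u'\equiv u\pmod1$ with $\frac16-\omega<\omega u'\le\frac16$. We have $\Lambda(u)-\Lambda(u')\ge\sum f(y)$, where $y$ runs over those of $x,x-\omega,x-2\omega,\dots$ that exceed $\frac16$. It suffices to show that this sum exceeds $0.45$, since then $W(u)>W(u')\ge U(u)$.

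If $x\le\frac56$, all terms are non-negative, and some $y$ lies in $[0.3,0.7]$, where $f>0.48$. If $x>\frac56$, then $T=1/(6\omega)>1$. We shall use
\begin{equation}\label{logsum}
\frac{T-1}2\le\sum_{1\le j\le T}\log\frac Tj=\int_1^T\frac{\lfloor t\rfloor}t\,dt\le T-1\qquad(T\ge1).
\end{equation}
By concavity of $f$, the terms with $y\le\frac56$ contribute at least
\[
\frac1\omega\int_{1/6}^{5/6}f(y)\,dy-\log2\ge(2T-1)\log2 .
\]
There are at most $T$ other terms, and the one with the $j$-th largest $y$ is at least $\log(6(1-y))\ge\log(j/T)$. The total is therefore at least $(2T-1)\log2-(T-1)\ge\log2$. This proves (iii).

Finally, $d_k=W(0)-W(\lfloor\theta\rfloor)=-\sum_{1\le j\le\theta}G(j)$. For $1\le u\le\theta$ we have $uF'(u)=\pi\omega u\cot(\pi\omega u)\in[0.7,1]$. So \eqref{Gprime} gives
\[
0.007\log(\theta/j)\le-G(j)\le2\log(\theta/j)\qquad(1\le j\le\theta),
\]
and (iv) follows from \eqref{logsum}.
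\end{proof}

Call $u_j,\dots,u_n$ a \emph{chain} if $u_n\in\mathbb Z$, if $-1<u_k\le1/\alpha_k-1$ for each $k$, and if
\[
u_k\equiv-\ve_{k+1}\alpha_{k+1}u_{k+1}\pmod1\qquad(j\le k<n).
\]
Iterating the inequalities $U_k\le W_k$ and $\Lambda_k\le L_k$, we find that every chain satisfies
\begin{equation}\label{chain}
U_n(0)\le\sum_{k=j}^nL_k(u_k)+V_j(\alpha_ju_j).
\end{equation}
There is exactly one chain $u_0,\dots,u_n$ with $u_k\in(\theta_k-1,\theta_k]$ for all $k$. We show that it stays in the range where $\Lambda=L$.

\begin{lemma}\label{lem4}
This chain satisfies $u_k\ge-0.3$ for all $k$. Hence it gives equality in \eqref{chain}.
\end{lemma}

\begin{proof}
We prove by downward induction that $u_k\ge-0.3$ and that $u_k$ is within $0.3$ of an integer. Both hold for $u_n=\lfloor\theta_n\rfloor$. Assume them for $u_{k+1}$. Then $-0.3\alpha_{k+1}\le\alpha_{k+1}u_{k+1}<0.29$, so $v=-\ve_{k+1}\alpha_{k+1}u_{k+1}$ satisfies $|v|<0.3$. As $u_k$ is the largest element of $v+\mathbb Z$ not exceeding $\theta_k$, it suffices to prove that $v\le\theta_k$. For $\ve_{k+1}=1$ this follows from Proposition \ref{prop1}(ii).

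Suppose that $\ve_{k+1}=-1$ and $v>\theta_k$. Then $\alpha_k<0.4$, $\lambda_k<0.922$ and $\frac16<v<0.29$. Thus $u_{k+1}>\frac13$, and hence $u_{k+1}\ge0.7$. Put $v'=v-\alpha_{k+1}\ge-0.15$. We have $U_k(v)=W_k(v-1)$ and $U_k(v')\le W_k(v')$, and the oscillation of $V_k$ is at most $0.45$. Therefore
\begin{equation}\label{wrap}
\begin{split}
0\ge G_{k+1}(u_{k+1})&=f(v)+U_k(v)-U_k(v')\\
&\ge f(v)-F_k(v)+L_k(v)-L_k(v')-0.45 .
\end{split}
\end{equation}
Since $f(v)\ge2.43(v-\frac16)$, Lemma \ref{lem3}(ii) and the concavity of $F_k$ give $f(v)-F_k(v)\ge1.375-\lambda_k$. By Lemma \ref{lem2} and \eqref{shift}, we have $L_k'(-0.15)\ge\lambda_k-0.87$ and $L_k'(1)\ge L_k'(0)\ge\lambda_k-0.63$. As $L_k'$ is concave, it exceeds the negative number $\lambda_k-0.922$ on $[-0.15,1]$. Hence $L_k(v)-L_k(v')\ge\lambda_k-0.922$. The last line of \eqref{wrap} is thus at least $1.375-0.922-0.45>0$, a contradiction.
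\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Given $N\ge0$, put
\[
N_0=N,\qquad N_{k+1}=\lfloor(N_k+1)\alpha_k\rfloor,\qquad u_k=N_k-N_{k+1}/\alpha_k .
\]
This choice of the integer $N_{k+1}$ is equivalent to $-1<u_k<1/\alpha_k-1$. For an integer $Q\ge1$ we have $N_{k+1}<Q$ if and only if $N_k<\lfloor Q/\alpha_k\rfloor$. So $N_{n+1}=0$ if and only if $N<Q_n$. In that case $u_0,\dots,u_n$ is a chain. Since $P_M(1/\alpha_k)=P_M(\alpha_{k+1})$, \eqref{recip} and \eqref{chain} give
\[
\log P_N(\alpha)=\sum_{k=0}^nL_k(u_k)\ge U_n(0).
\]
The integers in \eqref{floor} are non-negative, and for them $N_k-N_{k+1}/\alpha_k$ lies in $(\theta_k-1,\theta_k]\subset(-1,1/\alpha_k-1)$. They therefore arise in the above way from an $N_0<Q_n$, and they give the chain of Lemma \ref{lem4}. Consequently
\begin{equation}\label{exact}
\log\min_{0\le N<Q_n}P_N(\alpha)=\log P_{N_0}(\alpha)=U_n(0)=-\sum_{k=0}^nd_k .
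\end{equation}
Now \eqref{twosided} follows from Proposition \ref{prop1}(iv). As no $P_N(\alpha)$ vanishes, $\alpha\in\cS$ is equivalent to $\inf_NP_N(\alpha)>0$. This proves the criterion.
\end{proof}

For Theorem \ref{th2} we need thresholds that exceed $1$ by arbitrarily little. Call the symbol $m_k^{\ve_{k+1}}$ the \emph{letter} at position $k$. Every infinite sequence of letters from $\{2^+,3^-,3^+,4^-,6^-\}$ is the expansion of an irrational $\alpha_0$, since the corresponding maps $x\mapsto1/(m\pm x)$ send $[0,\frac12]$ into itself and contract by a factor $\frac14$. In the same way a two-sided sequence defines $\alpha_i$ for all $i\in\mathbb Z$. Given a position $k$, we put
\begin{equation}\label{vchain}
v_k=1,\qquad v_i=-\ve_{i+1}\alpha_{i+1}v_{i+1}\quad(i<k).
\end{equation}

\begin{lemma}\label{lem5}
Place $4^-,4^-,2^+,6^-$ at the positions $-3,-2,-1,0$, and $4^-$ at all positive positions. For every $0<e\le0.001$, the positions $i\le-4$ can be filled with letters from $\{2^+,3^-,3^+,4^-\}$ so that, with $k=0$ in \eqref{vchain},
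\[
\sum_{i\le0}L_i(v_i)=-e .
\]
\end{lemma}

\begin{proof}
We have $\alpha_1=2-\sqrt3$ and $L_0(1)=f(\alpha_0)$. Lemma \ref{lem2} gives the following values.
\[
\begin{array}{c|rrrr}
i&0&-1&-2&-3\\ \hline
\alpha_i&0.174458&0.459885&0.282477&0.268996\\
v_i&1&-0.174458&-0.080230&-0.022663\\
L_i(v_i)&0.04123&-0.05153&0.00715&0.00203
\end{array}
\]
The last row has sum $-0.00112$, with a total error below $0.0005$. Once the letters at the positions $\ge i$ are chosen, define $x_i=\alpha_iv_i$ and
\[
s_i=\frac1{x_i}\Big(-e-\sum_{l=i}^0L_l(v_l)\Big).
\]
Then $x_{-3}\approx-0.006096$ and $-0.28\le s_{-3}\le0.07$. We choose the letters so that for each $i\le-3$ one of the following holds:
\begin{align*}
\text{(I)}\quad&0.267\le\alpha_i\le0.307,\qquad-0.53\le s_i\le0.35;\\
\text{(II)}\quad&0.365\le\alpha_i\le0.442,\qquad-0.47\le s_i\le0.39 .
\end{align*}
This will prove the lemma, because $x_i\to0$. For $i=-3$ we are in state (I).

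Placing $m^\ve$ at position $i-1$ gives $\alpha_{i-1}=\beta=1/(m+\ve\alpha_i)$ and
\[
s_{i-1}=\frac{-\ve s_i-\sigma}\beta,\qquad\text{where }\sigma=\frac{L_\beta(-\ve x_i)}{-\ve x_i}.
\]
Since $|x_i|\le0.0061$ and $\beta\le0.442$, Lemma \ref{lem2} shows that $\sigma$ is within $0.007$ of $\log(2\pi\beta)-\gamma-\pi^2\beta^2/36$, which is increasing in $\beta$. We choose the letter by the following table. Its last two columns are obtained by evaluating at the endpoints.
\[
\begin{array}{c|c|c|c|c}
\text{state}&s_i&\text{letter}&\sigma&s_{i-1}\\ \hline
\text{I}&[-0.53,-0.196]&2^+&[0.366,0.396]&[-0.462,0.379]\\
\text{I}&[-0.196,0]&4^-&[-0.084,-0.058]&[-0.516,0.314]\\
\text{I}&[0,0.08]&3^+&[0.032,0.059]&[-0.460,0]\\
\text{I}&[0.08,0.35]&3^-&[0.211,0.240]&[-0.438,0.380]\\ \hline
\text{II}&[-0.47,-0.167]&2^+&[0.314,0.358]&[-0.467,0.381]\\
\text{II}&[-0.167,0]&4^-&[-0.058,-0.023]&[-0.524,0.211]\\
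\text{II}&[0,0.115]&3^+&[-0.006,0.031]&[-0.503,0.021]\\
\text{II}&[0.115,0.39]&3^-&[0.245,0.287]&[-0.454,0.383]
\end{array}
\]
The letters $3^+$ and $4^-$ lead to state (I), and the letters $2^+$ and $3^-$ lead to state (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply Lemma \ref{lem5} with $e_j=2^{-j}/1000$. Let the word $w_j$ consist of $n_j$ copies of $4^-$, followed by the letters at the positions $-n_j,\dots,n_j$ of the resulting sequence. The integers $n_j\to\infty$ will be chosen large. Consider any infinite concatenation of such words.

At a position $i$ whose letter is not $6^-$ we have $\alpha_i\ge0.267$. Now $f(0.96\,\omega)>1.8\,\omega(1-\omega)$ for $0.267\le\omega<\frac12$. Indeed, this holds at $0.267$, the difference increases up to $0.303$, and from there on the left side exceeds $0.45$. Proposition \ref{prop1} therefore gives $0.05<\theta_i<0.96$ and $d_i=0$.

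Let $k$ be the position of the letter $6^-$ in a copy of $w_j$, and define $v_i$ by \eqref{vchain}. For $k-n_j\le i\le k$, the numbers $\alpha_i$ differ by $O(4^{-n_j})$ from the corresponding numbers in Lemma \ref{lem5}. For large $n_j$ we have $\theta_{k-1}<0.29/\alpha_{k-1}<0.64$. We also have $\theta_{k-2}<0.919$, because $f(0.919\,\alpha_{k-2})>0.37>B_{k-2}$. Finally, $|v_i|<0.03$ for $i\le k-3$. Hence for every $i<k$ both $0$ and $v_i$ lie in $(\theta_i-1,\theta_i]$, and so
\[
U_i(v_i)-U_i(0)=L_i(v_i)+V_i(\alpha_iv_i)-V_i(0).
\]
It follows that
\[
G_k(1)=\sum_{i=k-n_j}^kL_i(v_i)+O(2^{-n_j}).
\]
As $n_j\to\infty$ the right side tends to $-e_j$, uniformly over all concatenations. Since $\theta_k<2$, Proposition \ref{prop1}(iv) lets us fix $n_j$ so that always $e_j/2\le d_k\le2e_j$.

Let $\alpha$ have the letters $w_1w_2w_3\cdots$, and obtain $\alpha'$ by repeating each $w_j$ exactly $2^j$ times. By \eqref{exact}, $\alpha\in\cS$ and $\alpha'\notin\cS$. Each $w_j$ begins and ends with $n_j$ copies of $4^-$. So in either sequence a block of letters occurs infinitely often if and only if it occurs in infinitely many $w_j$.

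The ordinary continued fraction is obtained from the letters by a local rule. Replace $m^+$ by $(m)$ and $m^-$ by $(m-1,1)$, and lower the first entry by $1$ if the preceding letter has a minus sign. Thus $\alpha$ and $\alpha'$ also have the same recurring blocks of partial quotients, and these partial quotients are at most $5$.
\end{proof}

\section{Proofs of the theorems for explicit families}

Let $\xi_n=[0;a_{n+1},a_{n+2},\dots]$. We recall how the two expansions are related. To each $k$ there corresponds an index $n$, starting with $n=0$ for $k=0$, as follows.
\begin{itemize}
\item If $a_{n+1}\ge2$, then $\ve_k=1$ and $\alpha_k=\xi_n$. The next index is $n+1$.
\item If $a_{n+1}=1$, then $\ve_k=-1$ and $\alpha_k=1-\xi_n=1/(a_{n+2}+1+\xi_{n+2})$. The next index is $n+2$.
\end{itemize}
In both cases, for $k\ge1$, the number $1/\alpha_{k-1}$ has fractional part $\xi_n$ and integer part at least $a_n$.

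\begin{prop}\label{prop2}
Suppose that $\alpha_{k-1}<\frac13$ whenever $k\ge1$ and $\alpha_k<\frac15$. Suppose also that one of the following holds.
\begin{itemize}
\item[(A)] $\alpha_k\ge0.1726$ for all $k$, and $\ve_k=1$ whenever $\alpha_k<\frac15$.
\item[(B)] $\alpha_k\ge0.1919$ for all $k$.
\end{itemize}
Then $\theta_k\le1$ for all $k$, and $P_N(\alpha)\ge1$ for all $N$.
\end{prop}

\begin{proof}
Note that $\alpha_k\le1/2.1726<0.4603$ for all $k$. We prove by induction that $V_k(0)=0$ and that, for all $x\ge0$,
\begin{equation}\label{slopes}
V_k(-x)\ge-0.7x,\qquad V_k(x)\ge\begin{cases}-0.8x&\text{if }\ve_k=1,\\-0.65x&\text{if }\ve_k=-1.\end{cases}
\end{equation}
This is trivial for $V_0=0$. Along the way we show that $\theta_k\le1$, and in case (A) that
\begin{equation}\label{extra}
V_k(\alpha_k)\ge-0.18\,\alpha_k\qquad\text{if }\alpha_k<\tfrac15 .
\end{equation}
The bound $P_N(\alpha)\ge1$ then follows from \eqref{twosided}.

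\smallskip
\noindent$\bullet$ \emph{Step 1: $\theta_k\le1$, and \eqref{extra} holds in case {\rm(A)}.}
Put $y=\alpha_k$. We must show that $G_k(1)=f(y)+V_k(y)\ge0$. By concavity, for $y\le\frac12$,
\[
f(y)\ge0.8y\ \ (y\ge0.2),\qquad f(y)\ge0.65y\ \ (y\ge0.1919),\qquad f(y)\ge0.18y\ \ (y\ge0.1726).
\]
In view of \eqref{slopes}, only the case $k\ge1$, $y<\frac15$, $\ve_k=1$ remains. Here $\beta=\alpha_{k-1}=1/(m+y)$ with $m\in\{3,4,5\}$. Since $0<\theta_{k-1}\le1$, the value $V_k(y)=U_{k-1}(-y)$ is one of
\begin{align*}
W_{k-1}(-y)&=L_\beta(-y)+V_{k-1}(-\beta y),\\
W_{k-1}(1-y)&=L_\beta(-y)+f(z)+V_{k-1}(z),\qquad z=\beta(1-y).
\end{align*}
We have $R_\beta(-y)\ge0$ and $\log\Gamma(1-y)\ge0.731y$. Hence $L_\beta(-y)\ge(0.731-\log2\pi\beta)y$, and we obtain the following bounds.
\[
\begin{array}{c|ccc}
m&3&4&5\\ \hline
L_\beta(-y)\ge&0.047y&0.32y\ge0.055&0.536y\ge0.092\\
z\in&[0.25,0.261]&[0.19,0.2]&[0.1538,0.16]\\
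f(z)\ge&0.34&0.11&-0.074
\end{array}
\]
As $\beta\le0.3152$, in every case $W_{k-1}(-y)\ge(0.047-0.7\beta)y\ge-0.18y$. For $m=3,4$, the bound $V_{k-1}(z)\ge-0.8z$ gives $W_{k-1}(1-y)\ge0$.

For $m=5$ we have $W_{k-1}(1-y)\ge0.018+V_{k-1}(z)$. In case (B) this is at least $-0.11>-f(y)$. In case (A), estimate \eqref{extra} is available at level $k-1$, and \eqref{chord} gives
\[
V_{k-1}(z)\ge(1-y)V_{k-1}(\beta)-1.8\beta^2y(1-y)\ge-0.18z-0.012\ge-0.041 .
\]
Thus $W_{k-1}(1-y)\ge-0.023\ge-0.18y$. This completes Step 1.

\smallskip
\noindent$\bullet$ \emph{Step 2: passing to level $k+1$.}
Write $\omega=\alpha_k$ and drop the index $k$. By Step 1 we have $W(1)\ge W(0)=0$ and $U(0)=0$. It suffices to prove that, for $0\le v\le1$,
\begin{equation}\label{Uslopes}
U(v)\ge-0.65v,\qquad U(-v)\ge-cv,
\end{equation}
where $c=0.7$ if $\omega\le0.4$, and $c=0.8$ otherwise. Indeed, \eqref{Uslopes} extends to all $v\ge0$ by periodicity. It then implies \eqref{slopes} at level $k+1$, because $\ve_{k+1}=-1$ forces $\omega<0.4$. By the definition of $U$, the inequalities \eqref{Uslopes} follow from
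\begin{align*}
&\text{(a) }\ W(u)\ge-0.65u,&&\text{(b) }\ W(u)\ge-0.7(1-u)&&(0\le u\le\theta),\\
&\text{(c) }\ W(-z)\ge-cz,&&\text{(d) }\ W(-z)\ge-0.65(1-z)&&(0\le z\le1).
\end{align*}

(a) Since $L'$ is concave, so is $L(u)/u=\int_0^1L'(tu)\,dt$. Hence $L(u)\ge u\min(L'(0),f(\omega))$ on $[0,1]$. Here $f(\omega)-0.8\omega\ge-0.4$, and Lemma \ref{lem2} gives
\[
L'(0)-0.8\omega\ge\log(2\pi\omega)-\gamma-0.3\omega^2-0.8\omega .
\]
The right side is increasing in $\omega$ and exceeds $-0.644$ at $\omega=0.1726$. Together with $V(\omega u)\ge-0.8\omega u$, this gives (a).

(b) The concavity of $R$ gives $L(u)-uL(1)\ge\log\Gamma(1+u)\ge-(1-\gamma)(1-u)$. By \eqref{chord}, $V(\omega u)-uV(\omega)\ge-1.8\omega^2u(1-u)$. Since $W(1)\ge0$ and $\omega u<0.29$, we get $W(u)\ge-(0.423+0.241)(1-u)$.

(c) The function $\Lambda$ is convex on $(-\infty,0]$, so $W(-z)\ge-(L'(0)+0.7\omega)z$. By Lemma \ref{lem2}, $L'(0)+0.7\omega$ is at most $0.76$ for $\omega\le0.4603$, and at most $0.63$ for $\omega\le0.4$.

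(d) For $z\le0.3$ this follows from (c). Let $z=0.3+s$ with $s\ge0$. As $\lambda\le1.062$, Lemma \ref{lem2} gives $L(-0.3)\ge-0.06$ and $L'(-0.3)<0$. Hence $\Lambda(-z)\ge-0.06+1.3s^2$. With $V(-\omega z)\ge-0.323z$ we obtain
\[
W(-z)+0.65(1-z)\ge0.298-0.973s+1.3s^2>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By the last part of Theorem \ref{thB} it suffices to prove the second assertion. A partial quotient $1$ is followed by one that is at most $3$. So $\xi=\sup_n\xi_n$ satisfies $\xi\le(3+\xi)/(4+\xi)$, that is, $\xi\le(\sqrt{21}-3)/2<0.7913$. If $\ve_k=-1$, then $\alpha_k=1-\xi_n>\frac15$. If $\ve_k=1$, then $\alpha_k>1/5.7913>0.1726$. Finally, if $k\ge1$ and $\alpha_k<\frac15$, then $a_{n+1}=5$. This forces $a_n\ge3$, and so $\alpha_{k-1}<\frac13$. Thus Proposition \ref{prop2}(A) applies.
\end{proof}

In the other direction we use the following test, which is a version of \cite[Lemma 1]{ATZ} and \cite[Theorem 2]{GNZ}.

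\begin{lemma}\label{lem6}
With $v_i$ as in \eqref{vchain}, put
\[
H_{k,j}=\sum_{i=k-j}^kL_i(v_i)+1.8\,|\alpha_{k-j}v_{k-j}| .
\]
If $\liminf_{k\to\infty}H_{k,j}<0$ for some fixed $j$, then $\alpha\notin\cS$. In particular, $\alpha\notin\cS$ if there are infinitely many $k$ with
\begin{equation}\label{bad}
\ve_k=-1,\qquad\tfrac18<\alpha_k<\tfrac16,\qquad\alpha_{k-1}\le0.172 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{chain} and \eqref{osc} we have $d_{k-j}+\dots+d_k\ge-H_{k,j}$. So $\sum d_k$ diverges, and $\alpha\notin\cS$ by \eqref{exact}.

Under \eqref{bad} we have $L_k(1)=f(\alpha_k)<0$ and $v_{k-1}=\alpha_k$. Since $\log\Gamma(1+u)\le-0.45u$ on $[0,\frac16]$, Lemma \ref{lem2} gives $H_{k,1}\le(0.078-0.45+0.31)\alpha_k<-0.007$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Part (i) is contained in Theorem \ref{th3}. For (ii), Theorems \ref{thA} and \ref{thB} allow us to assume that $b<a\le6$. This leaves
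\[
(a,b)=(4,1),\ (5,1),\ (6,1),\ (5,2),\ (6,2),\ (6,3),\ (6,4),\ (6,5).
\]
If $b=1$, then for all $k\ge1$ we have $\ve_k=-1$ and $1/\alpha_k=a+2-\alpha_k$. For $a=5,6$, condition \eqref{bad} holds for all $k\ge2$. If $b\ge2$, then all $\ve_k=1$, and $\alpha_k$ alternates between $\alpha$ and $\beta=a\alpha/b$.

The table lists the terms of $H_{k,j}$ for large even $k$, with $j=2$ or $j=4$. They are computed from $L_k(1)=f(\alpha_k)$ and \eqref{approx}. The total error in each row, including rounding, is less than $0.001$.
\[
\begin{array}{c|c|rrrrr|c}
(a,b)&\alpha_k&\multicolumn{5}{c|}{L_i(v_i)\text{ for }i=k,k-1,\dots,k-j}&\text{last term}\\ \hline
(4,1)&0.171573&0.0262&-0.0659&-0.0143&&&0.0091\\
(5,2)&0.183216&0.0849&-0.0520&-0.0320&-0.0063&-0.0031&0.0023\\
(6,2)&0.154701&-0.0681&-0.0496&-0.0400&&&0.0200\\
(6,3)&0.158312&-0.0469&0.0074&-0.0276&&&0.0143\\
(6,4)&0.160247&-0.0358&0.0508&-0.0211&0.0011&-0.0009&0.0004
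\end{array}
\]
In every row $H_{k,j}<-0.004$, so Lemma \ref{lem6} applies.

For $(a,b)=(6,5)$ we use sums of consecutive denominators, as \cite{ATZ} did for $[0;6,6,\dots]$. They correspond to the chain $u_n=1$, $u_k=1-\alpha_{k+1}u_{k+1}$. Here $\alpha\approx0.161453$ and $\beta\approx0.193744$. As $k$ decreases, the chain converges geometrically to the $2$-cycle
\[
u=\frac{1-\beta}{1-\alpha\beta}\approx0.832291,\qquad u'=\frac{1-\alpha}{1-\alpha\beta}\approx0.865624 .
\]
By \eqref{shift} and \eqref{approx}, with errors below $0.0001$,
\begin{align*}
L_\alpha(u)&=f(\alpha u)+L_\alpha(u-1)\approx-0.19912+0.12033,\\
L_\beta(u')&=f(\beta u')+L_\beta(u'-1)\approx0.00565+0.06793 .
\end{align*}
The sum of these two numbers is less than $-0.004$. So \eqref{chain} gives $U_n(0)\le-0.002n+O(1)$, and $\alpha\notin\cS$ by \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corS}]
The cases $g\le3$ and $g\ge7$ follow from Theorem \ref{thB}, as noted in \cite{GH}. Let $g\in\{4,5,6\}$ and $c=g-1$. We use the folding lemma \cite{PS}: if $p/q=[a_0;a_1,\dots,a_n]$ is in lowest terms, $n$ is even and $a_n\ge2$, then
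\[
\frac pq+\frac1{gq^2}=[a_0;a_1,\dots,a_n,g-1,1,a_n-1,a_{n-1},\dots,a_1].
\]
Starting from $1+g^{-1}+g^{-3}=[1;c,1,c,g]$, we find that every later partial sum of $\tau_g$ has the form
\[
[1;c,1,D_1,1,D_2,1,\dots,1,D_r,1,c]
\]
with blocks $D_i$. At the first step $D_1=(c,g,c)$ and $D_2=(c,c)$. Each further step replaces the list of blocks by $D_1,\dots,D_r,(c,c),(c-1),D_r,\dots,D_1$.

If $g=4$, all partial quotients are at most $4$, and every $4$ is preceded by a $3$. So Theorem \ref{th3} applies.

If $g=5$, the blocks are $(4,5,4)$, $(4,4)$ and $(3)$. Whenever $\alpha_k<\frac15$, we have $1/\alpha_k=5+\xi$, where $\xi$ is of the form $[0;5,\dots]$ or $[0;4,1,a,\dots]$ with $a\ge3$. Hence $\xi\le4/19$ and $\alpha_k\ge19/99>0.1919$. For these $k$ we also have $a_n\ge3$, so that $\alpha_{k-1}<\frac13$. Thus Proposition \ref{prop2}(B) applies.

If $g=6$, then $(a_n,a_{n+1},a_{n+2})=(5,1,5)$ infinitely often. For the corresponding $k$ we have $\ve_k=-1$, $\frac17<\alpha_k<\frac16$ and $1/\alpha_{k-1}\ge6-\alpha_k$. So \eqref{bad} holds, and $\tau_6\notin\cS$.
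\end{proof}

Theorem \ref{th1} involves infinitely many thresholds, and by Theorem \ref{th2} their distance from $1$ can matter at arbitrarily small scales. We do not know whether periodicity always reduces the criterion to a finite computation.

\begin{quest}
Is there an algorithm that decides, for every quadratic irrational, whether it belongs to $\cS$?
\end{quest}

\end{document}
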